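\documentclass[12pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\MINCUT}{\mathrm{MINCUT}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\acd}{\widetilde{\mathrm{cdim}}}
\newcommand{\Gram}{\mathrm{Gram}}
\newcommand{\braket}[2]{\langle #1, #2\rangle}
\newcommand{\Pivot}{\textsc{Pivot}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Query lower bounds for minimum cut\\ beyond the cut dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known lower bound on the number of cut queries, or of arbitrary linear queries, that a deterministic
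algorithm needs to compute the minimum cut of a weighted $n$-vertex graph is $2n-2$. It is due to Lee, Li, Santha,
and Zhang \cite{LLSZ21}, who also proved that the cut dimension method cannot give more than $2n-3$.

We improve the leading constant in both models. We show that $(4-o(1))n$ cut queries are necessary, even for
zero-error randomized algorithms, and that deterministic algorithms need $(3-o(1))n$ linear queries. The proofs hide
a graph of nearly maximum cut dimension behind a random partition of the vertices, and show that the cost of finding
its minimum cuts adds to the cost of verifying them.

We also construct, for every $n\ge 2$, a graph whose $\ell_1$-approximate cut dimension is at least
$\lfloor 5n/2\rfloor-4$. The largest value known before was $2n-2$.
\end{abstract}

\section{Introduction}
Consider an undirected graph $G=(V,w)$ on $n$ vertices, where $w$ gives each pair of vertices a nonnegative real
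weight. A set $\emptyset\ne X\subsetneq V$ defines a cut $\Delta(X)$, consisting of the pairs with exactly one
endpoint in $X$. In the problem $\MINCUT_n$ we must output the least weight of a cut, and $w$ is accessible only
through queries. A \emph{cut query} returns the weight of a cut of our choice. A \emph{linear query} returns
$\braket{q}{w}$ for a real vector $q$ of our choice. Write $D_\cut(\MINCUT_n)$ and $D_\lin(\MINCUT_n)$ for the
deterministic query complexities in these two models. Every cut query is a linear query, so $D_\lin\le D_\cut$.

Randomized algorithms solve the problem with $\tilde O(n)$ cut queries \cite{RSW18,MN20}, and with $O(n)$ cut
queries on simple graphs \cite{AEG22}. Deterministic algorithms with subquadratically many queries are recent. For
simple graphs, Anand, Saranurak, and Wang \cite{ASW25} use $\tilde O(n^{5/3})$ cut queries and Kenneth-Mordoch
\cite{KM26} uses $\tilde O(n^{3/2})$. Lee \cite{Lee26} obtains $\tilde O(n^{3/2})$ for arbitrary weights.

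Lower bounds have moved more slowly. Harvey \cite{Har08} derived a bound of $cn$ cut queries, with $c<1$, from
communication complexity. Graur, Pollner, Ramaswamy, and Weinberg \cite{GPRW20} raised it to $3n/2-2$ using the
\emph{cut dimension}, which is the dimension of the space spanned by the minimum cuts of a graph. The work closest to
ours is that of Lee, Li, Santha, and Zhang \cite{LLSZ21}. They proved that the largest cut dimension of an $n$-vertex
graph is exactly $2n-3$, and that it also bounds linear queries. To get past this value they defined the
$\ell_1$-approximate cut dimension, and used it to prove $D_\lin(\MINCUT_n)\ge 2n-2$ for $n\equiv 1\pmod 3$.
This has remained the best lower bound in both models; see \cite{Lee26}.

Our first result doubles the bound for cut queries.

\begin{theorem}[Cut queries]\label{thm:cut}
$D_\cut(\MINCUT_n)\ge(4-o(1))n$. The same bound holds for the worst-case expected number of cut queries made by a
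zero-error randomized algorithm.
\end{theorem}

The answer to a linear query can carry arbitrarily many bits, and one such query identifies a graph within any fixed
finite family. Nevertheless, our approach extends to this model with a smaller constant.

\begin{theorem}[Linear queries]\label{thm:lin}
$D_\lin(\MINCUT_n)\ge(3-o(1))n$.
\end{theorem}

Both theorems charge the algorithm for searching as well as for verifying. The $\ell_1$-approximate cut dimension
$\acd$ measures verification alone: Auza and Lee \cite{AL21} showed that it equals the linear query certificate
complexity of minimum cut, up to an additive $1$. Our third result is that this quantity also exceeds $2n$ by a
constant factor.

\begin{theorem}[$\ell_1$-approximate cut dimension]\label{thm:acd}
For every $n\ge2$ there is an $n$-vertex weighted graph $G$ with $\acd(G)\ge\lfloor 5n/2\rfloor-4$. In particular,
$D_\lin(\MINCUT_n)\ge\lfloor 5n/2\rfloor-4$ for every $n\ge 2$.
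\end{theorem}

All three bounds are linear in $n$. We do not determine the query complexity of minimum cut, and we do not know
whether it is superlinear.

\subsection{Techniques}
We partition the vertices, other than a special hub, into random clusters of a large constant size. Each cluster
together with the hub carries a copy of a graph of maximum cut dimension from \cite{LLSZ21}. Pairs that could have
been in one cluster, but are not, get a small positive weight. The resulting graph has about $2n$ linearly independent
minimum cuts, and the partition has about $n\log n$ bits of entropy.

The main point is that the queries which find the partition cannot also verify the cuts. The small weights can be
perturbed in either direction, so the span of the queries has to contain the minimum cuts exactly. Modulo the star
cuts, these vectors vanish on all pairs that join different clusters. We therefore run Gaussian elimination on the
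queries, allowing only such pairs as pivots. A query that yields a new pivot is \emph{charged}, and it adds a
dimension that is separate from the $2n$ needed for verification. Any other query is \emph{free}, and its answer can
be predicted from $O(n)$ bits of side information in total. If the answer to a charged query can be described with
$b$ bits on average, then the number of queries is at least about
\[
2n+\frac{n\log n}{b}.
\]

For cut queries we obtain $b\approx\frac12\log n$. The factor $\frac12$ arises because the answers have standard
deviation about $\sqrt n$, as in the non-adaptive coin weighing bound of Erd\H{o}s and R\'enyi \cite{ER63}; see
\cite{GK00} for the related problem of learning a graph from additive queries. An adaptive query may have much larger
conditional variance. We control the sum of the variances by the entropy bound on the variation of a martingale of
probabilities, which is familiar from repeated games \cite{Ney13}.

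For linear queries we obtain $b\approx\log n$, by an adversary that moves the small weights so as to round each
charged answer to a grid. The hyperbolic cosine method \cite{Spe77} keeps these weights positive. The spacing of the
grid depends on the hidden partition, and most of the work goes into showing that it is rarely much finer than it
would be if every pair could be moved. For this we keep the pivots well conditioned by the determinant-increasing
exchanges of Knuth \cite{Knu85}, and we track leverage scores.

The proof of Theorem~\ref{thm:acd} is independent of the others. The bound $2n-2$ in \cite{LLSZ21} comes from copies
of $K_4$ that share a vertex. We instead nest the copies, using the merge operation of the same paper, which gains
five dimensions for every two vertices. Nested copies share edges, so we perturb them through a nonlinear odd map
and apply the Borsuk--Ulam theorem.

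\subsection{Open Problems}
\begin{itemize}
\item Is $D_\cut(\MINCUT_n)$, or even $D_\lin(\MINCUT_n)$, superlinear? In our framework it would suffice to answer
charged queries with $o(\log n)$ bits each. Certificates have size $O(n\log^2n)$ \cite{Lee26}, but this does not
limit the cost of searching.
\item Does Theorem~\ref{thm:cut} hold for bounded-error algorithms?
\item Is $5/2$ the right leading constant for the largest $\ell_1$-approximate cut dimension?
\end{itemize}

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and recalls what we use from earlier work. Section~\ref{sec:family} defines
the hard graphs, and Section~\ref{sec:record} sets up the encoding argument shared by the two query bounds.
Theorems~\ref{thm:cut}, \ref{thm:lin} and~\ref{thm:acd} are proved in Sections~\ref{sec:cut}, \ref{sec:lin}
and~\ref{sec:acd}, respectively.

\section{Preliminaries}\label{sec:prelim}
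We write $[p]=\{1,\ldots,p\}$, $\log$ for the binary logarithm, $\1$ for the all-one vector, and $\|\cdot\|$ for the
Euclidean norm. If $a$ is a vector and $W$ a set of coordinates, then $a|_W$ is the restriction of $a$ to $W$ and
$\|a\|_W$ is the norm of this restriction. For a subspace $A$ we put $A|_W=\{a|_W:a\in A\}$.

\subsection{Graphs and cuts}
A pair of distinct vertices is a \emph{slot}, and a slot of positive weight is an \emph{edge}. We identify the cut
$\Delta(X)$ with its characteristic vector among all slots, and call $X$ a \emph{shore} of the cut. The \emph{star}
at $v$ is $\Delta(\{v\})$, and its weight is the \emph{degree} $\deg(v)$. The minimum weight of a cut is
$\lambda(G)$. If $w[X]$ denotes the total weight of the slots inside $X$, then
\begin{equation}\label{eq:deg}
w(\Delta(X))=\sum_{v\in X}\deg(v)-2w[X].
\end{equation}

Let $p\ge2$ be a power of two. The \emph{dyadic intervals} of $[p]$ are the $2p-1$ sets obtained by repeatedly halving
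$[p]$, including $[p]$ itself and the singletons. The following is the explicit construction of
\cite[Section~5.3]{LLSZ21}, applied to this family.

\begin{theorem}[\cite{LLSZ21}]\label{thm:gadget}
Let $\Gamma$ be the complete graph on $\{0,1,\ldots,p\}$ with the following weights. For $a\in[p]$ let
$\gamma_{0a}=1/p$. For distinct $a,b\in[p]$ let $\gamma_{ab}=2/|I|^2$, where $I$ is the smallest dyadic interval
containing $a$ and $b$. Then $\lambda(\Gamma)=1$, and the minimum cuts of $\Gamma$ are the cuts $\Delta(I)$ for
dyadic intervals $I$.
\end{theorem}

In particular, every vertex of $\Gamma$ has degree $1$.

\subsection{Query models}
A deterministic algorithm is \emph{correct} if it halts and outputs $\lambda(G)$ on every $n$-vertex graph $G$. Only
queries are counted. A zero-error randomized algorithm is a probability distribution over correct deterministic
algorithms. The next lemma is the argument behind the cut dimension bound.

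\begin{lemma}[\cite{GPRW20,LLSZ21}]\label{lem:span}
Suppose that a correct algorithm makes the linear queries $q_1,\ldots,q_k$ on a graph $G$ with edge set $E$. Then for
every minimum cut $S$ of $G$, the vector $S|_E$ lies in the span of $q_1|_E,\ldots,q_k|_E$.
\end{lemma}

\begin{proof}
Otherwise some $z$ supported on $E$ is orthogonal to all the queries and has $\braket{S}{z}>0$. For small $\delta>0$
the weights $w-\delta z$ are nonnegative. They give the same answers as $w$ and a smaller minimum cut.
\end{proof}

It will be enough to treat convenient values of $n$.

\begin{lemma}\label{lem:pad}
Let $2\le n'\le n$. In either query model, a correct algorithm for $\MINCUT_n$ can be simulated, with one additional
query, to give a correct algorithm for $\MINCUT_{n'}$.
\end{lemma}

\begin{proof}
Query the degree of a vertex $v$. Attach $n-n'$ new vertices to $v$, each by a single edge of weight $\deg(v)$. This
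preserves the minimum cut value, and a query to the new graph can be answered with at most one query of the same kind
to the old graph.
\end{proof}

\section{Graphs with hidden minimum cuts}\label{sec:family}
In Sections~\ref{sec:family}--\ref{sec:lin}, $p\ge2$ is a fixed power of two, $N$ is sufficiently large, and
$n=pN+1$. Asymptotic notation refers to $N\to\infty$, with constants that may depend on $p$.

\subsection{Construction}
The vertex set is $V=\{r\}\cup([p]\times[N])$. We call $r$ the \emph{hub} and say that $(a,i)$ has \emph{type} $a$.
Let $P$ be the set of slots that join two non-hub vertices of different types. If $e\in P$ joins types $a$ and $b$,
put $\gamma_e=\gamma_{ab}$.

A \emph{clustering} is a partition of $[p]\times[N]$ into $N$ \emph{clusters}, each containing one vertex of every
type. There are $(N!)^{p-1}$ clusterings. Given a clustering, a pair $e\in P$ is \emph{true} if it lies inside a
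cluster and \emph{false} otherwise. Let $T$ be the set of true pairs, $\bar T=P\setminus T$ the set of false pairs,
and $x\in\{0,1\}^P$ the characteristic vector of $T$. We have $|T|=\tau$ and $|P|=\tau N$, where $\tau=\binom p2N$.

\begin{definition}
Let $\varepsilon=1/(8pN)$. A vector $y\in\R^P$ is \emph{admissible} for a clustering if $y_e=1$ for true pairs and
$0<y_e<2\varepsilon$ for false pairs. The graph $G(y)$ has weights
\[
w_e=\gamma_ey_e\quad(e\in P),\qquad\qquad w_{rv}=1-\sum_{e\in P:\,v\in e}\gamma_ey_e\quad(v\ne r),
\]
and weight zero on all other slots.
\end{definition}

For a cluster $C$ and a set $I\subseteq[p]$, let $C_I$ consist of the vertices of $C$ whose types are in $I$.

\begin{lemma}\label{lem:mincuts}
Let $y$ be admissible. The edges of $G(y)$ are the slots in $P$ and the slots containing the hub. For every cluster
$C$ and dyadic interval $I$, the cut $\Delta(C_I)$ is a minimum cut of $G(y)$.
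\end{lemma}

\begin{proof}
The true pairs at a vertex $v\ne r$ have total weight $1-1/p$. The false pairs at $v$ have total weight at most
$2\varepsilon N=1/(4p)$. Hence $w_{rv}>0$, which gives the first statement.

Every non-hub vertex has degree $1$. Let $X\subseteq V\setminus\{r\}$ be nonempty. If $X$ lies in one cluster, then
by \eqref{eq:deg} its cut has the same weight as the corresponding cut of $\Gamma$. This is at least $1$, with
equality for the sets $C_I$ in the statement. If $X$ meets $j\ge2$ clusters, then $|X|\le jp$ and \eqref{eq:deg} gives
\[
w(\Delta(X))\ \ge\sum_{C:\,C\cap X\ne\emptyset}w(\Delta(X\cap C))-\frac{|X|}{4p}\ \ge\ \frac{3j}{4}\ >\ 1.\qedhere
\]
\end{proof}

\subsection{Reduced queries}
To a linear query $q$ we associate the \emph{reduced query} $\hat q\in\R^P$ given by
\[
\hat q_{uv}=\gamma_{uv}\,(q_{uv}-q_{ru}-q_{rv}).
\]
The answer to $q$ on $G(y)$ is $\sum_{v\ne r}q_{rv}+\braket{\hat q}{y}$. Knowing this answer is thus the same as
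knowing $\braket{\hat q}{y}$. For $r\notin X$, the reduction of $\Delta(X)$ equals $-2\gamma_e$ on the pairs
$e\subseteq X$ and is zero elsewhere. In particular, the stars at non-hub vertices reduce to zero.

\begin{lemma}\label{lem:need}
Suppose that a correct algorithm makes $k$ queries on $G(y)$, where $y$ is admissible, and let $A$ be the span of the
reduced queries. Then $\dim A\le k-pN$. Moreover, $A$ contains $(p-1)N$ linearly independent vectors whose supports
have union $T$.
\end{lemma}

\begin{proof}
Reduction is a linear map that depends only on the restriction of a query to the edges of $G(y)$. By
Lemmas~\ref{lem:span} and~\ref{lem:mincuts}, the span of the restricted queries contains the $pN$ stars at non-hub
vertices. These are independent, since each has its own edge to the hub, and they reduce to zero. Hence
$\dim A\le k-pN$.

By the same lemmas, $A$ contains the reduction of $\Delta(C_I)$ for each of the $N$ clusters $C$ and each of the
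$p-1$ dyadic intervals $I$ with $|I|\ge2$. A pair joining the two halves of $C_I$ lies in no other such set of size
at most $|I|$, so these vectors are independent. They are supported on $T$, and those with $I=[p]$ cover $T$.
\end{proof}

\section{Recording a run of the algorithm}\label{sec:record}
Fix a correct deterministic algorithm and choose the clustering uniformly at random. From now on $q$ denotes a reduced
query, and its \emph{answer} is $\braket{q}{y}$.

\subsection{Records}
While answering queries we write a bit string, the \emph{record}, one message at a time. The record is a function of
the clustering. A quantity is \emph{public} at a given moment if it is determined by the messages written so far. All
answers will be made public, and hence the next query will always be public. It will also be public when the record
ends and which prefix-free code the next message uses. Ties and other arbitrary choices are settled by fixed rules.

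We use two kinds of messages. To \emph{test} a pair $e\in P$ is to write the bit $x_e$. To write an integer $d$ with
$|d|\le N^{10}$, we give its sign, its binary length in a field of fixed width, and its digits. This takes
$\log(1+|d|)+O(\log\log N)$ bits.

If the complete record determines the clustering, then the records form a prefix-free code for the clusterings, and so
\begin{equation}\label{eq:entropy}
\E[\text{length of the record}]\ \ge\ (p-1)\log N!\ =\ (p-1)N\log N-O(N).
\end{equation}

Let $\nu_i$ be the conditional expectation of $x$ given the first $i$ messages, kept constant once the record has
ended. We refer to the current value as the \emph{posterior}. Rules that depend on the posterior are well defined by
induction on the number of messages.

\begin{lemma}\label{lem:var}
For any record,
\[
\E\sum_i\|\nu_i-\nu_{i-1}\|^2\le\tau\qquad\text{and}\qquad\E\sum_i\|\nu_i-\nu_{i-1}\|_1^2\le2\tau^2\ln N.
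\]
\end{lemma}

\begin{proof}
The first bound holds because martingale increments are orthogonal and $\|x\|^2=\tau$. For the second, each $\nu_i$ is
nonnegative with total mass $\tau$, so Pinsker's inequality gives
\[
\|\nu_i-\nu_{i-1}\|_1^2\le2\tau\sum_e\nu_i(e)\ln\frac{\nu_i(e)}{\nu_{i-1}(e)}.
\]
Put $\phi(\nu)=\sum_e\nu(e)\ln\nu(e)$. By the martingale property, the last sum has expectation
$\E\phi(\nu_i)-\E\phi(\nu_{i-1})$. These terms telescope. Finally, $\phi(\nu_i)\le0$ for all $i$, and
$\phi(\nu_0)=-\tau\ln N$ because $\nu_0=\1/N$.
\end{proof}

\subsection{Free and charged queries}
We maintain four public objects: the span $A$ of the reduced queries so far, a set $K\subseteq T$ of pairs known to be
true, its complement $U=P\setminus K$, and a set $F\subseteq\bar T$ of \emph{pivots}. Note that
$F\subseteq\bar T\subseteq U$. Initially $A=\{0\}$ and $K=F=\emptyset$. The invariant is:
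\begin{equation}\label{eq:inv}
\text{restriction to $F$ maps $A|_U$ bijectively onto $\R^F$.}
\end{equation}
Moving a true pair from $U$ to $K$ preserves \eqref{eq:inv}. Each new query is processed as follows.

\paragraph{Procedure $\Pivot(q)$.} Choose $a\in A$ such that $q'=q-a$ vanishes on $F$. While $q'|_U\ne0$, test a pair
$e\in U$ that maximizes $|q'_e|$. If $e$ is true, move it to $K$ and continue. If $e$ is false, add it to $F$, declare
$q$ \emph{charged}, and leave the loop. If the loop ends with $q'|_U=0$, declare $q$ \emph{free}. In either case, add
$q$ to $A$.

\medskip
A free query does not enlarge $A|_U$. A charged query enlarges it by the vector $q'|_U$, which vanishes on the old
pivots and not on the new one. Thus \eqref{eq:inv} is preserved. The answer to a free query is public, because $q'$ is
supported on $K$ and hence
\[
\braket{q}{y}=\braket{a}{y}+\sum_{e\in K}q'_e,
\]
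where $\braket{a}{y}$ is a public combination of earlier answers.

Between calls to $\Pivot$ we allow further tests, moves of true pairs to $K$, and exchanges of a pivot for another
false pair that preserve \eqref{eq:inv}. In all cases $|F|$ is the number of charged queries so far.

\begin{lemma}\label{lem:add}
Suppose that the algorithm halts after $k$ queries, of which $m$ are charged, and that all the answers agree with one
admissible vector $y$. Then $K=T$ at the end, so the record determines the clustering, and
\[
k\ge(2p-1)N+m.
\]
\end{lemma}

\begin{proof}
The $(p-1)N$ vectors from Lemma~\ref{lem:need} are supported on $T$, so they vanish on $F$. By \eqref{eq:inv} they
vanish on $U$. Their supports cover $T$, and therefore $K=T$. Restriction to $F$ maps $A$ onto $\R^F$ and has these
vectors in its kernel. Hence $m+(p-1)N\le\dim A\le k-pN$.
\end{proof}

\section{The cut query complexity is at least $(4-o(1))n$}\label{sec:cut}

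\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let the algorithm use cut queries. We run it on $G(y)$ with $y=\varepsilon\1+(1-\varepsilon)x$, so the distribution
of the input does not depend on the algorithm.

Consider a query $\Delta(X)$, where we may assume $r\notin X$. Its answer is a public affine function of
\[
Q=\braket{c}{x},\qquad\text{where }c_e=\begin{cases}p^2\gamma_e/2&\text{if }e\subseteq X,\\0&\text{otherwise.}\end{cases}
\]
The entries of $c$ are integers between $0$ and $p^2$, so $Q$ is an integer of size $O(N)$. We apply $\Pivot$ to the
query. If it is charged, we then write the integer $d=Q-\lfloor\braket{c}{\nu}\rfloor$, where $\nu$ is the current
posterior. This makes the answer public.

Let $\nu'$ be the posterior after $d$ is written. As $Q$ is now public, $Q=\braket{c}{\nu'}$. Thus the deviation
$Z=|Q-\braket{c}{\nu}|$ is at most $p^2\|\nu'-\nu\|_1$, and Lemma~\ref{lem:var} gives
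\[
\E\sum_{\text{charged}}Z^2=O(N^2\log N).
\]
Let $L=\sqrt{N\log N}$. Since $\log t\le t^2$ for $t\ge1$, we have
\[
\log(1+|d|)\le\log(2+Z)\le\log(2+L)+Z^2/L^2.
\]
The terms $Z^2/L^2$ have expected sum $O(N)$. If $m$ queries are charged, then at most $m+\tau$ tests are made.
The expected length of the record is therefore at most
\[
\E[m]\left(\tfrac12\log N+O(\log\log N)\right)+O(N).
\]
By Lemma~\ref{lem:add} the record determines the clustering, so \eqref{eq:entropy} gives $\E[m]\ge2(p-1)N-o(N)$.
By the same lemma, the expected number of queries is at least
\[
(2p-1)N+2(p-1)N-o(N)=\left(4-\tfrac3p-o(1)\right)n.
\]
This bound holds for every correct deterministic algorithm under one fixed input distribution, so it also holds for
zero-error randomized algorithms. Lemma~\ref{lem:pad} extends it to all $n$, and $p$ can be taken arbitrarily large.
\end{proof}

\section{The linear query complexity is at least $(3-o(1))n$}\label{sec:lin}
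Fix a constant $\Lambda\ge2$; implicit constants may now depend on $\Lambda$ as well. Suppose that a correct algorithm
makes at most $k\le3n$ linear queries on every input. In particular, $k=O(N)$.

\subsection{The adversary}
The adversary knows the clustering and maintains a vector
\[
y=\varepsilon\1+(1-\varepsilon)x+\eta,
\]
where $\eta$ is supported on the false pairs and is initially zero. Put $\rho=\varepsilon/(\ln(2|P|)+1)$, so that
$\log(1/\rho)=\log N+O(\log\log N)$. A query $q$ is handled in four steps. Below, $A^-$ denotes the span of the
reduced queries before $q$.

\begin{enumerate}
\item \textbf{Pivot.} Run $\Pivot(q)$.

\item \textbf{Exchange.} Let $(a^f)_{f\in F}$ be the basis of $A|_U$ whose restriction to $F$ is the standard basis.
While $|a^f_e|>N$ for some $f\in F$ and $e\in U$, test $e$. If $e$ is true, move it to $K$. If it is false, replace
$f$ by $e$ in $F$ and recompute the basis. This preserves \eqref{eq:inv} because $a^f_e\ne0$.

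\item \textbf{Clean.} While some $e\in U$ has posterior probability at least $1/\Lambda$ of being true, test it, and
move it to $K$ if it is true.

\item \textbf{Answer.} If $q$ is free, answer $\braket{q}{y}$. If $q$ is charged, round its answer as described next.
\end{enumerate}

\paragraph{Rounding a charged query.} Let $h$ be the component of $q|_U$ orthogonal to $A^-|_U$, and let $s=\|h\|$.
Let $\sigma g$, with $\|g\|=1$ and $\sigma\ge0$, be the component of $q|_{\bar T}$ orthogonal to $A^-|_{\bar T}$.
Extend $h$ and $g$ by zeros to all of $P$. Since $F\subseteq\bar T\subseteq U$ and $q$ is charged, we have
$0<\sigma\le s$. The quantities $h$ and $s$ are public, while $g$ and $\sigma$ depend on the clustering.

Adding $\xi g$ to $\eta$ changes $\braket{q}{y}$ by $\xi\sigma$ and leaves all earlier answers unchanged. Also, the
vectors $g$ belonging to different charged queries are orthonormal.

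First write the integer $j=\lceil\log(s/\sigma)\rceil$, and put $\hat\sigma=2^{-j}s\le\sigma$. Let $\nu$ be the
posterior at this point. The vector $q-h$ is the sum of a vector in $A^-$ and a vector supported on $K$, so
$\braket{q-h}{y}$ is public. Hence so is the prediction
\[
\beta=\braket{q-h}{y}+\braket{h}{\varepsilon\1+(1-\varepsilon)\nu}.
\]
Choose $d$ to be the floor or the ceiling of $(\braket{q}{y}-\beta)/(\rho\hat\sigma)$, as specified in
Lemma~\ref{lem:noise}. Write $d$ and give the answer $\alpha=\beta+d\rho\hat\sigma$, which is now public. Finally, add
$\xi g$ to $\eta$, where $\xi=(\alpha-\braket{q}{y})/\sigma$. The new $y$ agrees with all answers so far, and
$|\xi|\le\rho$.

\begin{lemma}\label{lem:noise}
The roundings can be chosen so that $y$ is always admissible.
\end{lemma}

\begin{proof}
Let $\omega_e$ be the sum of $g_e^2$ over the charged queries so far. By orthonormality, $\omega_e\le1$. Consider
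\[
\Theta=\sum_{e\in\bar T}\cosh(\eta_e/\rho)\exp(-\omega_e/8),
\]
which is initially at most $|P|$. The two possible values of $\xi$ enclose $0$ and differ by at most $\rho$. If we
chose between them at random with mean zero, Hoeffding's lemma would give
$\E\exp(\pm\xi g_e/\rho)\le\exp(g_e^2/8)$, and $\Theta$ would not increase in expectation. So one of the two choices
does not increase $\Theta$, and we take it. It follows that $|\eta_e|\le\rho(\ln(2|P|)+1/8)<\varepsilon$ for all $e$.
\end{proof}

The interaction is thus a run of the algorithm on $G(y)$ for an admissible $y$, and Lemma~\ref{lem:add} applies.

\subsection{The spacing of the grid}
We need to compare $\sigma$ with $s$. Step~2 provides a crude bound that always holds.

\begin{lemma}\label{lem:cond}
Steps 1--3 make $O(N)$ tests in expectation over the whole run. At the end of Step~3, every $a\in A$ satisfies
\begin{equation}\label{eq:cond}
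\|a\|_U\le N^3\|a\|_{\bar T}.
\end{equation}
In particular, $s\le N^3\sigma$ for every charged query.
\end{lemma}

\begin{proof}
For each charged query, divide the vector $q'$ of $\Pivot$ by its entry at the new pivot. The result has entries of
absolute value at most $1$ on $U$, and this remains so as $U$ shrinks. These vectors, restricted to $F$, form a square
matrix. Let $D$ be the absolute value of its determinant, with $D=1$ initially. Adding a pivot leaves $D$ unchanged,
because the new row is $1$ at the new pivot and $0$ at the others. Replacing $f$ by $e$ multiplies $D$ by
$|a^f_e|>N$. By Hadamard's inequality $D\le k^{k/2}\le N^k$, so there are at most $k$ exchanges.

Every test in Steps~1 and~2 adds a pivot, makes an exchange, or enlarges $K$. Hence there are at most $2k+\tau$ of
them. Every test in Step~3 enlarges $K$ with conditional probability at least $1/\Lambda$, so the expected number of
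these is at most $\Lambda\tau$.

After Step~2 we have $|a_e|\le N\sum_{f\in F}|a_f|$ for all $a\in A$ and $e\in U$, and Step~3 only shrinks $U$.
Therefore $\|a\|_U\le N\sqrt{|P|k}\,\|a\|_F\le N^3\|a\|_{\bar T}$. For the last statement, apply \eqref{eq:cond} to
$q-a$, where $a\in A^-$ minimizes $\|q-a\|_{\bar T}$.
\end{proof}

On average $\sigma$ is much closer to $s$. The reason is that Step~3 leaves in $U$ only pairs that are unlikely to be
true.

\begin{lemma}\label{lem:lev}
$\displaystyle\E\sum_{\mathrm{charged}}\log(s/\sigma)\le\frac{4k\log N}{\Lambda-1}$.
\end{lemma}

\begin{proof}
Let $A_t$ and $U_t$ be the values of $A$ and $U$ after Step~3 for the $t$th query, with $A_0=\{0\}$ and $U_0=P$.
Put $J_t=U_{t-1}\setminus U_t$. By Lemma~\ref{lem:add}, the sets $J_t$ partition $T$. For $e\in U_t$, define the
\emph{leverage} $\ell_t(e)$ to be the $e$th diagonal entry of the orthogonal projection of $\R^{U_t}$ onto
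$A_t|_{U_t}$. Equivalently,
\[
\ell_t(e)=\max\{a_e^2:a\in A_t,\ \|a\|_{U_t}\le1\}.
\]
Let $\kappa_t=\sum_{e\in J_t}\ell_{t-1}(e)$ be the leverage removed while handling the $t$th query. We bound the sum
in the lemma in terms of $\sum_t\kappa_t$, and then bound the expectation of the latter.

\paragraph{A determinant identity.} The charged queries, restricted to $U$, form a basis of $A|_U$. They remain
independent when restricted to $\bar T$. Let $\Gram(W)$ be the determinant of the Gram matrix of their restrictions to
$W$. The ratio $\Gram(U)/\Gram(\bar T)$ equals $1$ at the start. It also equals $1$ at the end, when $U=\bar T$.

We account for the $t$th query by first removing $J_t$ from $U$, and then adding the query to the basis if it is
charged. The second operation multiplies the ratio by $s^2/\sigma^2$. For the first, let the columns of $B$ be an
orthonormal basis of $A_{t-1}|_{U_{t-1}}$, let $B_J$ consist of the rows of $B$ indexed by $J_t$, and let
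$z_1,z_2,\ldots$ be the eigenvalues of $B_J^{\top}B_J$. Removing $J_t$ multiplies the ratio by
\[
\det(I-B_J^{\top}B_J)=\prod_i(1-z_i).
\]
We have $\sum_iz_i=\kappa_t$. Since $J_t$ is disjoint from $\bar T$, \eqref{eq:cond} gives $0\le z_i\le1-N^{-6}$. On
this interval, convexity gives $-\log(1-z)\le8z\log N$. All the factors together have product $1$, so
\begin{equation}\label{eq:det}
\sum_{\text{charged}}\log(s/\sigma)\le4\log N\sum_t\kappa_t.
\end{equation}

\paragraph{The leverage of true pairs.} For $e\in U_t$ put $\delta_t(e)=\ell_t(e)-\ell_{t-1}(e)$. This is nonnegative,
since enlarging $A$ and shrinking $U$ can only increase the maximum that defines the leverage. The leverages at any
time sum to the number of charged queries so far. Hence
\[
\sum_{e\in U_t}\delta_t(e)\le\kappa_t+1.
\]
Each true pair is removed once, and its leverage at that time is the sum of its earlier increments. Thus
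\[
\sum_t\kappa_t=\sum_t\sum_{e\in U_t}x_e\,\delta_t(e).
\]
At the end of Step~3 for the $t$th query, $U_t$ and $\delta_t$ are public, and each $e\in U_t$ is true with
conditional probability less than $1/\Lambda$. It follows that
\[
\E\sum_t\kappa_t\le\frac1\Lambda\Big(k+\E\sum_t\kappa_t\Big).
\]
So $\E\sum_t\kappa_t\le k/(\Lambda-1)$, and the lemma follows from \eqref{eq:det}.
\end{proof}

\subsection{The length of the record}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Consider a charged query, with the notation used in rounding it, and put $Z=\braket{h}{x-\nu}/s$. With $\eta$ taken
before the update, we have
\[
\alpha-\beta=(1-\varepsilon)sZ+\braket{h}{\eta}+\xi\sigma.
\]
The vector $\eta$ is a combination of at most $k$ orthonormal vectors with coefficients at most $\rho$ in absolute
value. So $\|\eta\|\le\rho\sqrt k$, and
\begin{equation}\label{eq:close}
|\alpha-\beta-(1-\varepsilon)sZ|\le s\rho(\sqrt k+1)\le s.
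\end{equation}

Let $\nu'$ be the posterior after $d$ is written. By \eqref{eq:close}, $Z$ is then within $2$ of a public number. It
is therefore within $4$ of its conditional expectation $\braket{h}{\nu'-\nu}/s$. Hence $|Z|\le\|\nu'-\nu\|+4$, and
Lemma~\ref{lem:var} gives
\begin{equation}\label{eq:Z}
\E\sum_{\text{charged}}Z^2\le2\tau+32k=O(N).
\end{equation}

Inequality \eqref{eq:close} also gives $|d|\le(|Z|+1)2^j/\rho$. Here $|Z|\le2\sqrt\tau$, and $j\le3\log N+1$ by
Lemma~\ref{lem:cond}. So $|d|\le N^{10}$ as required, and $j$ takes $O(\log\log N)$ bits. Moreover,
\[
\log(1+|d|)\le\log(1/\rho)+\log(s/\sigma)+Z^2+3.
\]
Let $m$ be the number of charged queries. By Lemmas~\ref{lem:cond} and~\ref{lem:lev} and by \eqref{eq:Z}, the expected
length of the record is at most
\[
\E[m]\big(\log N+O(\log\log N)\big)+\frac{4k\log N}{\Lambda-1}+O(N).
\]
Comparing with \eqref{eq:entropy}, we get $\E[m]\ge(p-1)N-4k/(\Lambda-1)-o(N)$. Lemma~\ref{lem:add} and the assumption
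$k\le3n$ now give
\[
k\ge(2p-1)N+\E[m]\ge\left(3-\frac2p-\frac{12}{\Lambda-1}-o(1)\right)n.
\]
Algorithms that make more than $3n$ queries satisfy this bound trivially. Lemma~\ref{lem:pad} extends it to all $n$,
and the constants $p$ and $\Lambda$ can be taken arbitrarily large.
\end{proof}

\section{$\ell_1$-approximate cut dimension}\label{sec:acd}
We use the definition from \cite{LLSZ21} in the following form.

\begin{definition}\label{def:acd}
An \emph{approximation} of a graph $G=(V,w)$ assigns to each cut $S$ a real vector $\tilde S\le S$ with
$\braket{S-\tilde S}{w}\le w(S)-\lambda(G)$. The \emph{$\ell_1$-approximate cut dimension} $\acd(G)$ is the least
dimension of the span of the vectors $\tilde S$, over all approximations.
\end{definition}

It is proved in \cite[Section~3]{LLSZ21} that $D_\lin(\MINCUT_n)\ge\acd(G)$ for every $n$-vertex graph $G$. So only the
first statement of Theorem~\ref{thm:acd} needs a proof.

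\subsection{Nested copies of $K_4$}
Let $H_0$ be a single edge of weight $3$ if $n$ is even, and a triangle with weights $3/2$ if $n$ is odd. Call one of
its vertices \emph{active}. To obtain $H_t$ from $H_{t-1}$, replace the active vertex $v$ by a triangle $a,b,c$ with
unit weights. Replace each edge $uv$ by the three edges $ua,ub,uc$, each of weight $w_{uv}/3$. The new active vertex
is $a$. Each $H_t$ is a complete weighted graph in which all degrees are $3$.

A cut of $H_{t-1}$ \emph{lifts} to a cut of $H_t$ of the same weight, by putting $a,b,c$ on the side of $v$. Any other
cut of $H_t$ contains two edges of the triangle and at least one of $ua,ub,uc$ for every other vertex $u$, so it has
weight at least $2+1$. By induction, $\lambda(H_t)=3$.

Let $M_0$ be the span of the stars of $H_0$, which has dimension $1$ or $3$. Let $M_t$ be spanned by the lifts of the
cuts spanning $M_{t-1}$, together with the stars at $a,b,c$. Then $M_t$ is spanned by minimum cuts, and it contains the
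star at the active vertex. Lifting is an injective linear map whose image vanishes on the triangle, and the three new
stars are independent on the triangle. Hence $\dim M_t=\dim M_0+3t$.

Let $\mathcal Z_t$ be the $2t$-dimensional space of $t$-tuples of real triples, each triple having sum zero.

\begin{lemma}\label{lem:odd}
There is a continuous odd map $z\mapsto Y(z)$ from $\{z\in\mathcal Z_t:\|z\|_\infty\le1/2\}$ to the vectors indexed
by the edges of $H_t$ such that:
\begin{enumerate}
\item $|Y_e|<w_e$ for every edge $e$;
\item $Y$ is orthogonal to $M_t$;
\item the sum of $|Y_e|$ over the edges at the active vertex is less than $3/2$;
\item for each of the $3t$ coordinates $\zeta$ of $z$ there is a cut $S$ with $w(S)=4$ and $\braket{S}{Y}=-2\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t=0$ take $Y=0$. Suppose that $Y$ has been defined on $H_{t-1}$ from the first $t-1$ triples, and let
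$(z_a,z_b,z_c)$ be the last triple. Let $v$ be the active vertex of $H_{t-1}$, and put
\[
\mu=\sum_u|Y_{uv}|<\frac32,\qquad\theta_u=\frac{w_{uv}-|Y_{uv}|}{3-\mu}.
\]
The numbers $\theta_u$ are positive and sum to $1$. Keep $Y$ unchanged on the edges not containing $v$, and set
\[
Y_{bc}=z_a,\qquad Y_{ac}=z_b,\qquad Y_{ab}=z_c,\qquad Y_{ui}=\tfrac13Y_{uv}+\theta_uz_i\quad(i\in\{a,b,c\}).
\]
Each $\theta_u$ is a continuous even function of $z$, so the new map is continuous and odd.

For item~1, the bound on the triangle is clear. Since $3-\mu>3/2$, we have
$\theta_u|z_i|<(w_{uv}-|Y_{uv}|)/3$, and so $|Y_{ui}|<w_{uv}/3$.

For item~2, note that $Y_{ua}+Y_{ub}+Y_{uc}=Y_{uv}$. Thus lifting a cut preserves its inner product with $Y$. The
inner product of $Y$ with the star at $a$, $b$ or $c$ is $\frac13\sum_uY_{uv}+z_a+z_b+z_c$. This is zero because the
star at $v$ belongs to $M_{t-1}$.

For item~3, the sum at $a$ is at most $\mu/3+|z_a|+|z_b|+|z_c|$. A triple with sum zero and entries in
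$[-1/2,1/2]$ has $\ell_1$ norm at most $1$, so this is at most $\mu/3+1<3/2$.

For item~4, the cuts for the earlier triples are lifted. The cut $\Delta(\{b,c\})$ is the sum of the stars at $b$ and
$c$ minus twice the edge $bc$. It therefore has weight $4$ and inner product $-2z_a$ with $Y$. The coordinates $z_b$
and $z_c$ are symmetric.
\end{proof}

\subsection{The rank of an approximation}
We use the Borsuk--Ulam theorem in the form that a continuous odd map from the sphere $S^d$ to $\R^{d'}$, with
$d'\le d$, has a zero \cite{Mat03}.

\begin{proof}[Proof of Theorem~\ref{thm:acd}]
Choose $t$ so that $H_t$ has $n$ vertices. For both parities of $n$,
\[
\dim M_t+2t=\dim M_0+5t=\lfloor5n/2\rfloor-4.
\]
Take any approximation of $H_t$, and let $L$ be the span of the vectors $\tilde S$. All weights are positive, so
$\tilde S=S$ for every minimum cut $S$. Hence $L\supseteq M_t$.

Suppose that $\dim L<\dim M_t+2t$. Then $t\ge1$, and the orthogonal complement $L'$ of $M_t$ in $L$ has dimension at
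most $2t-1$. The set $\{z\in\mathcal Z_t:\|z\|_\infty=1/2\}$ is a centrally symmetric sphere of dimension $2t-1$. By
the Borsuk--Ulam theorem, it contains a point $z$ such that the projection of $Y=Y(z)$ onto $L'$ is zero. By item~2 of
Lemma~\ref{lem:odd}, $Y$ is then orthogonal to all of $L$.

Replacing $z$ by $-z$ if necessary, we may assume that some coordinate of $z$ equals $1/2$. Item~4 gives a cut $S$
with $w(S)=4$ and $\braket{S}{Y}=-1$. Item~1 gives a number $\kappa>1$ with $w+\kappa Y\ge0$. Using $\tilde S\le S$,
$\tilde S\in L$, and Definition~\ref{def:acd}, we obtain
\[
3>4-\kappa=\braket{S}{w+\kappa Y}\ge\braket{\tilde S}{w+\kappa Y}=\braket{\tilde S}{w}\ge\lambda(H_t)=3.
\]
This is a contradiction, so $\dim L\ge\lfloor5n/2\rfloor-4$.
\end{proof}

\end{document}
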